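# A SHORT PROOF OF THE OPTIMALITY THEOREM FOR DESIGNS WHICH ARE EFFICIENT FOR LACK OF FIT TESTS

Claude

*Autonomous unpublished manuscript*

A design for polynomial regression allows the model to be checked if a share $r$ of its mass is spread over the experimental region according to a prescribed density. For $r$ up to an explicit bound, Bischoff and Miller found the design of this kind that estimates the highest coefficient best. Their proof combines an equivalence theorem, the Kiefer–Wolfowitz design, Elfving's theorem and a calculation with Vandermonde and Chebyshev matrices.

We prove their theorem, for every degree, every weight function and the whole range of $r$, from a geometric sum, the product formula for cosines and the Cauchy–Schwarz inequality. The argument also gives the minimal variance and the uniqueness of the optimal design.

**1. Introduction.** An experimenter who fits a polynomial usually wants both to estimate its coefficients precisely and to notice if the polynomial model is wrong. Classical optimal designs often serve only the first purpose, because they have no more support points than the model has parameters.

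To be specific, consider observations

$$Y_i=f(z_i)^\top\boldsymbol\theta+\varepsilon_i,\qquad i=1,\dots,n,\qquad f(x)=(1,x,\dots,x^{k-1})^\top, \tag{1.1}$$

at points $z_i\in[-1,1]$, where $k\ge2$ and the errors are independent and identically distributed with mean $0$ and variance $\sigma^2$. A design is a probability measure $\eta$ on $[-1,1]$, and its moment matrix is $M(\eta):=\int ff^\top d\eta$. Let $\mathbf e_k=(0,\dots,0,1)^\top\in\mathbb R^k$. Up to the factor $\sigma^2/n$, the least squares estimator of the highest coefficient $\mathbf e_k^\top\boldsymbol\theta$ has variance

$$V(\eta):=\mathbf u^\top M(\eta)\mathbf u,\qquad\text{where } M(\eta)\mathbf u=\mathbf e_k. \tag{1.2}$$

This is the usual quantity $\mathbf e_k^\top M(\eta)^-\mathbf e_k$, and it does not depend on the choice of $\mathbf u$; see [11]. If there is no such $\mathbf u$, the coefficient is not estimable and $V(\eta):=\infty$. A design is $\mathbf e_k$-optimal in a class if it minimizes $V$ there.

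Kiefer and Wolfowitz [9] solved the unrestricted problem. Wiens [12] and Biedermann and Dette [1] determined designs with maximin power for lack of fit (LOF) tests. Bischoff and Miller [2] joined the two aims by minimizing $V$ among the designs with LOF-efficiency at least $r$; see also Miller [10]. Their main result, Theorem 3.2 of [2], gives the solution explicitly for $0\le r\le\alpha_0^{(k)}$. Values of $r$ near $1$ and polynomials of large degree are studied in [3] and [4]. The problem can also be read as a Bayesian one, for which El-Krunz and Studden [7] showed that the classical support is retained for large samples.

The only proof of the explicit formula known to us is the one in [2]. It starts from an equivalence theorem for the restricted class and uses the optimality of the Kiefer–Wolfowitz design to reduce the claim to a matrix equation. That equation is then transformed by Elfving's theorem and an interpolation lemma, and is verified by products of matrices of Chebyshev values and a change of basis.

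Our proof uses no theorem of optimal design theory. We observe that the Chebyshev moments of the proposed design are antisymmetric about the index $k-1$. This makes the Chebyshev polynomial $T_{k-1}$ orthogonal to all polynomials of lower degree, which is the condition for equality in a Cauchy–Schwarz bound valid on the whole class.

The tools are old. Bounding a variance by means of an extremal polynomial goes back to [9] and to Hoel and Levine [8]; see [5], Section 2, for a recent account. The sum (A.2) below is the aliasing relation familiar from Clenshaw–Curtis quadrature [6]. Discrete orthogonality also enters the calculation in [2], whose matrix equation expresses in substance the orthogonality in our Lemma A.1. What we add is the short derivation of this orthogonality and the direct passage from it to optimality.

Section 2 describes the class of competing designs. The theorem, a corollary and two examples are in Section 3, and the Appendix contains the proofs.

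## 2. LOF-designs.

2.1. *Optimal LOF-designs.* Let $\tilde\lambda$ be the uniform distribution on $[-1,1]$, and fix a weight function $v\ge0$ with $\int v\,d\tilde\lambda=1$. We write $g\cdot\eta$ for the (possibly signed) measure with density $g$ with respect to $\eta$, and put

$$\mu:=v\cdot\tilde\lambda .$$

The function $v$ specifies where departures from (1.1) matter most. Against alternatives separated from the model in $L^2(\mu)$, the design $\mu$ is maximin optimal for LOF-testing [1, 12].

2.2. *Efficient LOF-designs.* For $r\in[0,1]$, let

$$\Upsilon_v[r]:=\{\eta \mid \eta\text{ is a design and }\eta-r\mu\text{ is a nonnegative measure}\}.$$

In [2], Theorem 2.2, this condition is identified with LOF-efficiency at least $r$. That fact explains the interest of the class, but plays no part in our proofs.

In [2], $v$ has bounded variation, and each design consists of finitely many atoms and a density of bounded variation. We need neither restriction. When $v$ has bounded variation, the optimal design below lies in that smaller class, so our statement contains the one in [2].

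**3. $\mathbf e_k$-optimal designs in $\Upsilon_v[r]$.** Put $m:=k-1$. The Chebyshev polynomial $T_j$ is defined by $T_j(\cos\varphi)=\cos j\varphi$ and has degree $j$. The leading coefficient of $T_m$ is $2^{m-1}$. On $[-1,1]$ we have $T_m^2\le1$, with equality exactly at the points

$$x_i:=\cos\frac{(m-i)\pi}{m},\qquad i=0,\dots,m.$$

Let $\nu_0=\nu_m=1/2$ and $\nu_i=1$ for $0<i<m$. Finally, let

$$D_r:=1-r+r\int T_m^2\,d\mu,$$

which is positive because $\mu$ has a density.

THEOREM 3.1 (Bischoff and Miller [2], Theorem 3.2). *For $i=0,\dots,m$, let*

$$q_i=\frac{\nu_i}{2m}\sum_{j=0}^{2m-1}\cos\Big(\frac{j(m-i)\pi}{m}\Big)\int_{-1}^1T_j(x)v(x)\,dx,\qquad p_i=\frac{\nu_i}{m}-rq_i,$$

*and let $\alpha_0^{(k)}:=\min\{\nu_i/(mq_i)\mid q_i>0\}$. If $r\in[0,\alpha_0^{(k)}]$, then*

$$\xi:=r\mu+\sum_{i=0}^m p_i\delta_{x_i}$$

*is an $\mathbf e_k$-optimal design in $\Upsilon_v[r]$. Its variance is $V(\xi)=4^{m-1}/D_r$.*

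The weights are easier to handle in the following notation. Let

$$\xi^*:=\sum_{i=0}^m\frac{\nu_i}{m}\delta_{x_i},\qquad c_j:=\int T_j\,d\mu,\qquad w:=\sum_{j=0}^{2m-1}c_jT_j .$$

Since $c_j=\frac12\int_{-1}^1T_jv\,dx$ and the cosine in the definition of $q_i$ is $T_j(x_i)$, we have $q_i=\nu_iw(x_i)/m$. Therefore

$$\xi=r\mu+(1-rw)\cdot\xi^*. \tag{3.1}$$

The case of equality in the proof gives a supplement. Its uniqueness statement is known; see [2, 10].

COROLLARY 3.2. *For $r\in[0,\alpha_0^{(k)}]$, $\xi$ is the only $\mathbf e_k$-optimal design in $\Upsilon_v[r]$. For $r\in(\alpha_0^{(k)},1]$, every $\eta\in\Upsilon_v[r]$ satisfies $V(\eta)>4^{m-1}/D_r$.*

The two weight functions treated in [2] illustrate (3.1).

EXAMPLE 3.3. Let $v(x)=2/(\pi\sqrt{1-x^2})$. Then $c_j=0$ for $j\ge1$, so $w\equiv1$ and $\alpha_0^{(k)}=1$. For every $r\in[0,1]$ the optimal design is $r\mu+(1-r)\xi^*$, and $D_r=1-r/2$.

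EXAMPLE 3.4. Let $v\equiv1$. Then $c_j=1/(1-j^2)$ for even $j$ and $c_j=0$ for odd $j$, and $D_r=1-2m^2r/(4m^2-1)$.

(a) For $k=3$, the polynomial $w=1-T_2/3$ takes the value $2/3$ at $\pm1$ and $4/3$ at $0$. Hence $\alpha_0^{(3)}=3/4$, and the atoms have masses $\frac14(1-\frac{2r}3)$ at $\pm1$ and $\frac12(1-\frac{4r}3)$ at $0$.

(b) For $k=4$, the polynomial $w=1-T_2/3-T_4/15$ takes the value $3/5$ at $\pm1$ and $6/5$ at $\pm1/2$. Hence $\alpha_0^{(4)}=5/6$, and the atoms have masses $\frac16(1-\frac{3r}5)$ at $\pm1$ and $\frac13(1-\frac{6r}5)$ at $\pm1/2$.

## APPENDIX: PROOFS OF THEOREM 3.1 AND COROLLARY 3.2

LEMMA A.1. *For every real $r$, the signed measure $\xi$ in (3.1) has total mass $1$, and*

$$\int T_mT_j\,d\xi=0,\qquad 0\le j<m. \tag{A.1}$$

PROOF. The list $\cos(s\pi/m)$, $s=0,\dots,2m-1$, contains $\pm1$ once each and every other $x_i$ twice. Summing a geometric progression, we get

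$$\int T_j\,d\xi^*=\frac1{2m}\operatorname{Re}\sum_{s=0}^{2m-1}e^{\mathrm i\pi js/m}=\begin{cases}1,&\text{if }2m\text{ divides }j,\\0,&\text{otherwise.}\end{cases} \tag{A.2}$$

In particular, $\xi^*$ has mass $1$ and $\int w\,d\xi^*=c_0=1$, so $\xi$ has mass $1$.

Now let $0<\ell<2m$ and $0\le j<2m$. In the product formula $2T_jT_\ell=T_{j+\ell}+T_{|j-\ell|}$, the index $j+\ell$ is divisible by $2m$ exactly when $j=2m-\ell$, and $|j-\ell|$ exactly when $j=\ell$. Thus (A.2) gives $\int wT_\ell\,d\xi^*=\frac12(c_{2m-\ell}+c_\ell)$. Since $\int T_\ell\,d\xi^*=0$, it follows from (3.1) that

$$\int T_\ell\,d\xi=\frac r2\,(c_\ell-c_{2m-\ell}),\qquad 0<\ell<2m.$$

The right side changes sign when $\ell$ is replaced by $2m-\ell$. Hence $2T_mT_j=T_{m+j}+T_{m-j}$ has integral $0$ for $0\le j<m$. $\square$

PROOF OF THEOREM 3.1. Since $\sum q_i=\int w\,d\xi^*=1=\sum\nu_i/m$, the bound $\alpha_0^{(k)}$ is well defined and at most $1$. The condition $0\le r\le\alpha_0^{(k)}$ makes all $p_i$ nonnegative, so $\xi\in\Upsilon_v[r]$ by Lemma A.1.

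Write $T_m=\mathbf t^\top f$, so that $\mathbf t^\top\mathbf e_k=2^{m-1}$. Let $\eta\in\Upsilon_v[r]$. The measure $\eta-r\mu$ is nonnegative with mass $1-r$, and $T_m^2\le1$. Therefore

$$\mathbf t^\top M(\eta)\mathbf t=\int T_m^2\,d\eta\le D_r. \tag{A.3}$$

If $V(\eta)<\infty$, choose $\mathbf u$ with $M(\eta)\mathbf u=\mathbf e_k$. The Cauchy–Schwarz inequality yields

$$4^{m-1}=\big(\mathbf t^\top M(\eta)\mathbf u\big)^2\le\big(\mathbf t^\top M(\eta)\mathbf t\big)\big(\mathbf u^\top M(\eta)\mathbf u\big)\le D_r\,V(\eta). \tag{A.4}$$

So $V\ge4^{m-1}/D_r$ throughout $\Upsilon_v[r]$.

For $\eta=\xi$, equality holds in (A.3), because $T_m^2(x_i)=1$. By (A.1), $T_m$ is $\xi$-orthogonal to every polynomial of degree less than $m$, so $M(\xi)\mathbf t=\int fT_m\,d\xi$ is a multiple of $\mathbf e_k$. This multiple is nonzero, since $\mathbf t^\top M(\xi)\mathbf t=D_r>0$. We may therefore take $\mathbf u$ proportional to $\mathbf t$, and then both inequalities in (A.4) are equalities. $\square$

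PROOF OF COROLLARY 3.2. The derivation of (A.3) and (A.4) is valid for every $r\in[0,1]$. Suppose that $\eta\in\Upsilon_v[r]$ has $V(\eta)=4^{m-1}/D_r$. Equality in (A.3) forces $\eta-r\mu$ to be concentrated on $\{x_0,\dots,x_m\}$. Equality in the Cauchy–Schwarz inequality makes $M(\eta)\mathbf t$ a multiple of $M(\eta)\mathbf u=\mathbf e_k$, so (A.1) also holds with $\eta$ in place of $\xi$.

The signed measure $\tau:=\eta-\xi$ is thus concentrated on the $x_i$, and $\int T_mT_j\,d\tau=0$ for $j<m$. The same holds for $j=m$, since $T_m^2(x_i)=1$ and $\tau$ has total mass $0$. Hence $\int T_mP\,d\tau=0$ for every polynomial $P$ of degree at most $m$. Taking for $P$ the Lagrange polynomials of $x_0,\dots,x_m$ gives $\tau=0$, that is, $\eta=\xi$.

For $r\le\alpha_0^{(k)}$, this proves uniqueness. For $r>\alpha_0^{(k)}$, some $p_i$ is negative, so $\xi$ is not a design and no such $\eta$ exists. $\square$
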